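\documentclass[12pt,oneside]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\hgt}{ht}

\title{The exact range of local vanishing for toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

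\begin{document}

\begin{abstract}
Let $X$ be an $n$-dimensional toric variety whose singular locus has codimension $c$, and let $f:\tilde X\to X$ be a strong log resolution with reduced exceptional divisor $E$. Without assuming that $X$ is simplicial, we determine which of the sheaves $R^if_*\Omega^p_{\tilde X}(\log E)$ with $i<\min\{c,p\}$ vanish, in terms of toric $g$-numbers. We also find all $(n,c,p,i)$ for which vanishing is a combinatorial property of $X$, and give a criterion in each such case. This extends the local vanishing theorem of Shen, Venkatesh and Vo \cite{SVV}.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to find the exact range of local vanishing on a toric variety. Let $X$ be a singular affine toric variety of dimension $n$ over $\CC$, given by a cone $\sigma$, and let $c$ be the codimension of its singular locus. Fix a \textit{strong log resolution} $f:\tilde X\to X$, that is, a log resolution which does not modify the smooth locus. Write $E$ for its reduced exceptional divisor, and put
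\[ \cR^{i,p}:=R^if_*\Omega^p_{\tilde X}(\log E). \]

The smooth faces of $\sigma$ form a fan $\Delta$, which we also regard as a simplicial complex. For a face $\tau$ of $\sigma$, let $\Delta_\tau$ consist of the cones of $\Delta$ contained in $\tau$, and let $g_k(\tau)$ be the toric $g$-numbers \cite{Sta} of a polytope whose cone is $\tau$. These depend only on the face poset of $\tau$. For $i>0$ we set
\[ d_i:=\min\{\dim\tau \mid g_i(\tau)\neq0\},\qquad
e_i:=\min\{\dim\tau\mid \tau\notin\Delta,\ g_{\dim\tau-i-1}(\tau)\neq0\}, \]
where $\tau$ runs over the faces of $\sigma$ and $\min\emptyset=\infty$.

\begin{theorem}\label{thm:main}
Let $i>0$ and $0\le p\le n$. Then $\cR^{i,p}=0$ for $i>p$, and the following hold.
\begin{enumerate}
\item If $i<c$ and $i<p$, then
\[ \cR^{i,p}\neq0\iff p\le n+i-\min\{d_i,\,e_i-1\}. \]
\item If $g_p(\sigma)=0$, which is automatic for $2p\ge n$, then $\cR^{p,p}=0$. If $2p\le c$, then
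\[ \cR^{p,p}\neq0\iff g_p(\sigma)\neq0. \]
\item If $p=n$, or if $X$ is simplicial, then
\[ \cR^{i,p}\neq0\iff \widetilde H^{i-1}(\Delta_\tau,\CC)\neq0\ \text{ for some face $\tau$ with }\dim\tau\le p. \]
\end{enumerate}
\end{theorem}

\noindent This contains \cite[Theorem 1.1]{SVV}, which in turn extends \cite[Theorem C]{MOP}. For non-simplicial $X$, that theorem concerns only $p=1$, and the case $p>1$ is left open at the end of \cite{SVV}. For simplicial $X$, it covers all degrees except $c\le i<p$.

One would like a criterion of this kind for every $X$ and every $(i,p)$. Our second result says that none exists in any case that Theorem \ref{thm:main} omits. Two affine toric varieties of the same dimension have the same \textit{combinatorial type} if there is an isomorphism between the face posets of their cones which matches up the smooth faces.

\begin{theorem}\label{thm:sharp}
Fix integers $2\le c\le n$ and $0<i\le p\le n$. The following are equivalent.
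\begin{enumerate}[(a)]
\item There are two $n$-dimensional affine toric varieties of the same combinatorial type, with singular loci of codimension $c$, such that $\cR^{i,p}$ vanishes for exactly one of them.
\item Either $c\le i<p<n$, or $i=p$ and $c<2p<n$.
\end{enumerate}
\end{theorem}

The closest work since \cite{SVV} is that of Kim and Venkatesh on the Ishida complex, whose cohomology sheaves are $\mathcal Ext^i(\Omega_X^{[n-p]},\omega_X)$. For $0<i<c-1$ these agree with $\cR^{i,p}$ (see Remark \ref{rmk:ishida}). Kim and Venkatesh compute them when $\sigma$ is the cone over a simplicial polytope \cite[Proposition 1.6]{KV2}. The vanishing of $\cR^{p,p}$ for $2p\ge n$ also follows from their work \cite[Theorem 1.3]{KV2}. Other invariants of toric varieties were already known not to be combinatorial, namely the Betti numbers \cite{McC} and the local cohomological defect \cite[Example 1.7]{KV3}.

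We obtain Theorem \ref{thm:main} from a statement about toric log resolutions that need not be strong. It includes a formula valid in all degrees. Let $N$ be the lattice with $\sigma\subset N\otimes\RR$, let $M$ be its dual, and put $V:=M\otimes\CC$ and $S:=\Sym V$. The Stanley--Reisner ring $\CC[\Gamma]$ of a simplicial fan $\Gamma$ has a variable $x_\rho$ of degree $1$ for each ray $\rho$. It is a graded $S$-algebra via $u\mapsto\sum_\rho\langle u,v_\rho\rangle x_\rho$, where $v_\rho$ is the primitive generator of $\rho$.

\begin{theorem}\label{thm:toric}
Let $X$ be the affine toric variety of a cone $\sigma$, and let $\pi:Y\to X$ be given by a smooth refinement $\Sigma$ of $\sigma$. Let $\Delta$ be the fan of those faces of $\sigma$ which belong to $\Sigma$, and let $Z\subset X$ be the union of the orbits of the other faces. Assume that $Z\ne\emptyset$ and that $E:=\pi^{-1}(Z)_{\rm red}$ is a divisor. Put $c:=\codim_XZ$ and $\cR^{i,p}:=R^i\pi_*\Omega^p_Y(\log E)$.
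\begin{enumerate}
\item The module $H^0(X,\cR^{i,p})$ is graded by $\sigma^\vee\cap M$, and its piece of degree $u$ is
\[ \Tor^S_{p-i}(\CC[\Delta_\tau],\CC)_p,\qquad\text{where }\tau=\sigma\cap u^\perp. \]
\item All assertions of Theorem \ref{thm:main} hold for these $\Delta$, $c$ and $\cR^{i,p}$.
\end{enumerate}
\end{theorem}

\noindent There is a toric strong log resolution \cite[Theorem 11.2.2]{CLS}, and for it $\Delta$ is the fan of smooth faces. All strong log resolutions give the same sheaves $\cR^{i,p}$ by \cite[Lemma 1.6]{MP}. Hence Theorem \ref{thm:toric} implies Theorem \ref{thm:main}.

Part (1) of Theorem \ref{thm:toric} is a short step from the residue resolution of \cite{SVV}. The same Tor groups are known to compute the cohomology of a smooth toric variety \cite{Web,Fra}, and they reduce the simplicial case to Hochster's formula \cite{Hoc}. For the general case, we write $\CC[\Delta_\tau]$ as a quotient of a stalk of the combinatorial intersection cohomology sheaf of \cite{BBFK,BL}, and filter the kernel by costalks. A theorem of Kalai then rules out cancellation in degrees $i<c$. For related computations with the intersection complex itself, see \cite{Web,KV1}.

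\textbf{Outline of the paper.} Section \ref{sec:prelim} collects what we need about cones and their intersection cohomology. The two parts of Theorem \ref{thm:toric} are proved in Sections \ref{sec:formula} and \ref{sec:criteria}. The examples required for Theorem \ref{thm:sharp} are constructed in Section \ref{sec:offdiag} when $i<p$, and in Section \ref{sec:diag} when $i=p$.

\section{Preliminaries}\label{sec:prelim}

For a cone $\tau$, we view $\tau^\perp$ as a subspace of $V$ and put $S_\tau:=\Sym(V/\tau^\perp)$. Simplicial cohomology has coefficients in $\CC$.

\subsection{Remarks about cones}

Our examples will be described by Gale duality.

\begin{remark}\label{rmk:gale}
Let $(\xi_j)_{j\in J}$ be a finite family generating a lattice $\Lambda$. Put $M:=\ker(\ZZ^J\to\Lambda)$, let $v_j\in N$ be the $j$-th coordinate function on $M$, and let $\sigma$ be the cone generated by the $v_j$. It has dimension $|J|-\operatorname{rank}\Lambda$. We identify a face $\tau$ with the set $\{j\mid v_j\in\tau\}$.
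\begin{enumerate}[(a)]
\item The cone $\sigma^\vee$ consists of the linear relations among the $\xi_j$ with nonnegative coefficients. So the faces of $\sigma$ are the complements of the supports of such relations. If $\emptyset$ and all singletons are faces, then $\sigma$ is strongly convex and the $v_j$ span its distinct rays.
\item For $F\subset J$, the cokernel of $M\to\ZZ^F$ is $\Lambda/\langle\xi_j\mid j\notin F\rangle$. If this group has rank $r$, then $(v_j)_{j\in F}$ spans a space of dimension $|F|-r$. The group is zero if and only if $(v_j)_{j\in F}$ is part of a basis of $N$.
\item The map $x_j\mapsto\xi_j$ identifies $\CC[x_j\mid j\in J]/(V)$ with $\Sym(\Lambda\otimes\CC)$.
\end{enumerate}
\end{remark}

The next lemma lets us prescribe the smooth faces.

\begin{lemma}\label{lem:lattice}
Let $\Delta$ be a fan consisting of smooth faces of $\sigma$ and containing all rays of $\sigma$. There is a lattice $N'\supset N$ of the same rank for which the rays keep their primitive generators, and the smooth faces of $\sigma$ are exactly the cones of $\Delta$.
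\end{lemma}
\begin{proof}
For each smooth face $\mu\notin\Delta$, let $v_\mu$ be the sum of its primitive generators. If $\gamma\in\Delta$, then $v_\mu\notin\RR\gamma$, since otherwise $\mu$ would be a face of $\gamma=\sigma\cap\RR\gamma$. We can therefore choose distinct primes $q_\mu$ such that, for every $\gamma\in\Delta$, the image of $v_\mu$ in $N/(N\cap\RR\gamma)$ is not divisible by $q_\mu$. Put $N':=N+\sum_\mu\ZZ\, v_\mu/q_\mu$.

Suppose that $v+\sum n_\mu v_\mu/q_\mu\in\RR\gamma$ with $v\in N$, $n_\mu\in\ZZ$ and $\gamma\in\Delta$. Multiplying by $\prod_{\nu\ne\mu}q_\nu$ and reducing modulo $\RR\gamma$ shows that $q_\mu$ divides $n_\mu$. Thus $N'\cap\RR\gamma=N\cap\RR\gamma$. It follows that the cones of $\Delta$ stay smooth and that the primitive generators do not change. In particular singular faces stay singular. Finally, each $\mu$ as above becomes singular, because $v_\mu/q_\mu\in N'$.
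\end{proof}

\subsection{Combinatorial intersection cohomology}

Let $\tau$ be a cone of dimension $m>0$. Starting from $g(\{0\},t)=1$, one defines
\[ h(\tau,t):=\sum_{\mu\subsetneq\tau}g(\mu,t)(t-1)^{m-1-\dim\mu}, \]
where $\mu$ runs over the proper faces, and lets $g(\tau,t)=\sum g_k(\tau)t^k$ be the part of $(1-t)h(\tau,t)$ of degree less than $m/2$. We have $g_0(\tau)=1$, and $g_1(\tau)$ is the number of rays minus $m$. If $\tau$ is simplicial, then $g(\tau,t)=1$. The polynomial $h(\tau,t)$ is palindromic of degree $m-1$ \cite{Sta}, so that
\begin{equation}\label{eq:DS}
g(\tau,t)-(1-t)h(\tau,t)=t^mg(\tau,t^{-1}).
\end{equation}
We will use the following theorem of Kalai \cite[Theorem 1.4]{Bra}:
\begin{equation}\label{eq:kalai}
\text{if $k\ge0$ and $g_k(\tau)=0$, then $g_{k+1}(\tau)=0$.}
\end{equation}

\begin{remark}\label{rmk:IH}
Give the set of faces of $\sigma$ the topology whose open sets are the subfans. It carries a sheaf $\cL$ of graded $S$-modules, the (complexified) combinatorial intersection cohomology sheaf, with the following properties. They are proved in \cite{BBFK,BL,Kar}; see \cite[Section 2]{Bra} for an account with our grading. We write $\cL(\tau)$ and $\cL(\partial\tau)$ for the sections over the fans of all faces, respectively all proper faces, of $\tau$.
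\begin{enumerate}[(a)]
\item All restriction maps of $\cL$ are surjective.
\item If $\Gamma$ is a simplicial subfan, then $\cL(\Gamma)\cong\CC[\Gamma]$.
\item $\cL(\tau)\cong\bigoplus_kS_\tau(-k)^{g_k(\tau)}$.
\item If $\dim\tau=m>0$, then $\cL(\partial\tau)$ is free over a subring of $S_\tau$ generated by $m-1$ independent linear forms, and has Hilbert series $h(\tau,t)/(1-t)^{m-1}$.
\end{enumerate}
By (d), $\cL(\partial\tau)$ has projective dimension $1$ over $S_\tau$. Hence the kernel $\cL(\tau,\partial\tau)$ of $\cL(\tau)\to\cL(\partial\tau)$ is free over $S_\tau$. Comparing Hilbert series by means of \eqref{eq:DS} gives the standard formula
\begin{equation}\label{eq:costalk}
\cL(\tau,\partial\tau)\cong\bigoplus_kS_\tau(k-m)^{g_k(\tau)}.
\end{equation}
\end{remark}

\section{Proof of (1) in Theorem \ref{thm:toric}}\label{sec:formula}

For a graded $S$-module $B$, put
\[ T^{i,p}(B):=\Tor^S_{p-i}(B,\CC)_p. \]
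This is the $i$-th cohomology of the Koszul complex $\Wedge^{p-\bullet}V\otimes B_\bullet$. For fixed $p$, a short exact sequence of modules therefore gives a long exact sequence in $i$. Splitting off $\tau^\perp$ from $V$, we find
\begin{equation}\label{eq:free}
T^{i,p}(S_\tau(-k))=\begin{cases}\Wedge^{p-i}\tau^\perp&\text{if }i=k,\\0&\text{otherwise.}\end{cases}
\end{equation}

For a simplicial fan $\Gamma$, let $C_p(\Gamma)$ be Ishida's complex \cite{Ish}, with terms
\[ C_p(\Gamma)^m:=\bigoplus_{\mu\in\Gamma,\ \dim\mu=m}\Wedge^{p-m}\mu^\perp. \]
The component of its differential from $\mu$ to $\mu+\rho$ is the contraction $\iota_\rho$ with $v_\rho$.

\begin{lemma}\label{lem:koszul}
We have $H^i(C_p(\Gamma))\cong T^{i,p}(\CC[\Gamma])$.
\end{lemma}
\begin{proof}
The Koszul differential is $\sum_\rho\iota_\rho\otimes x_\rho$. Put $x_\mu:=\prod_{\rho\subset\mu}x_\rho$. As $\iota_\rho$ kills $\Wedge^\bullet\mu^\perp$ for $\rho\subset\mu$, the maps $\omega\mapsto\omega\otimes x_\mu$ define a morphism from $C_p(\Gamma)$ to the Koszul complex. Filter the source by $\dim\mu$, and the target by the number of distinct variables in a monomial. The associated graded of the target is the sum over $\mu\in\Gamma$ of the Koszul complexes of $x_\mu\CC[x_\rho\mid\rho\subset\mu]\cong S_\mu(-\dim\mu)$. By \eqref{eq:free}, our morphism is a quasi-isomorphism on the associated graded complexes, and hence a quasi-isomorphism.
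\end{proof}

\begin{proof}[Proof of (1) in Theorem \ref{thm:toric}]
The components of $E$ correspond to the rays of $\Sigma$ that are not rays of $\sigma$. Suppose that all rays of a cone $\mu\in\Sigma$ are rays of $\sigma$. The orbit of $\mu$ is then disjoint from $E$, so it maps into $X\setminus Z$. Thus $\mu$ lies in a cone of $\Delta$, and so $\mu\in\Delta$. Consequently, the nonempty intersections of non-exceptional invariant prime divisors of $Y$ are the orbit closures $V_Y(\mu)$ with $\mu\in\Delta$.

Let $D$ be the toric boundary of $Y$. By \cite[Corollary 5.3]{SVV}, which applies to any simple normal crossing divisor, $\Omega^p_Y(\log E)$ is resolved by the complex that starts with $\Omega^p_Y(\log D)$ and takes successive residues along the components of $D-E$. After the usual trivialization of logarithmic forms on smooth toric varieties, its term in degree $m$ is
\[ \bigoplus_{\mu\in\Delta,\ \dim\mu=m}\Wedge^{p-m}\mu^\perp\otimes\cO_{V_Y(\mu)}, \]
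and a residue is a contraction followed by a restriction. Each $V_Y(\mu)\to V_X(\mu)$ is a proper birational toric morphism, so $\mathbf R\pi_*\cO_{V_Y(\mu)}=\cO_{V_X(\mu)}$ by \cite[Theorem 9.2.5]{CLS}. Therefore $\mathbf R\pi_*\Omega^p_Y(\log E)$ is represented by the complex with terms
\begin{equation}\label{eq:residue}
\bigoplus_{\mu\in\Delta,\ \dim\mu=m}\Wedge^{p-m}\mu^\perp\otimes\cO_{V_X(\mu)}.
\end{equation}
The character $\chi^u$ occurs in $\cO_{V_X(\mu)}$ exactly when $u\in\sigma^\vee$ and $\mu\subset\tau=\sigma\cap u^\perp$. So the part of \eqref{eq:residue} of degree $u\in\sigma^\vee\cap M$ is $C_p(\Delta_\tau)$, and Lemma \ref{lem:koszul} applies.
\end{proof}

Every face of $\sigma$ has the form $\sigma\cap u^\perp$, whence
\begin{equation}\label{eq:test}
\cR^{i,p}\ne0\iff T^{i,p}(\CC[\Delta_\tau])\ne0\ \text{ for some face }\tau.
\end{equation}
In particular $\cR^{i,p}=0$ for $i>p$. For $i=p$ we write
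\[ A^p(\Gamma):=T^{p,p}(\CC[\Gamma])=\big(\CC[\Gamma]/(V)\big)_p. \]
Each $A^p(\Delta_\tau)$ is a quotient of $A^p(\Delta)$, so
\begin{equation}\label{eq:diag}
\cR^{p,p}\neq0\iff A^p(\Delta)\ne0.
\end{equation}

\begin{remark}\label{rmk:ishida}
The Ishida complex of $X$ is defined like \eqref{eq:residue}, but with all faces of $\sigma$, and it represents $\mathbf R\mathcal Hom(\Omega_X^{[n-p]},\omega_X)$; see \cite{Ish,KV2}. It surjects onto \eqref{eq:residue}, bijectively in degrees less than $c$. Hence $\mathcal Ext^i(\Omega_X^{[n-p]},\omega_X)\to\cR^{i,p}$ is bijective for $i<c-1$ and surjective for $i=p$.
\end{remark}

\section{Proof of (2) in Theorem \ref{thm:toric}}\label{sec:criteria}

We first record the cases in which $T^{i,p}$ reduces to simplicial cohomology.

\begin{lemma}\label{lem:hochster}
Let $\Gamma$ be a simplicial fan whose set of rays $W$ spans a space $L$ of dimension $l$.
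\begin{enumerate}[(a)]
\item The group $\widetilde H^{i-1}(\Gamma)$ is isomorphic to $T^{i,n}(\CC[\Gamma])$, and to a summand of $T^{i,l}(\CC[\Gamma])$.
\item If $W$ is linearly independent, and $\Gamma|_{W'}$ denotes the subcomplex induced on $W'$, then
\[ T^{i,p}(\CC[\Gamma])\cong\bigoplus_{W'\subset W}\widetilde H^{i-1}(\Gamma|_{W'})\otimes\Wedge^{p-|W'|}L^\perp. \]
\end{enumerate}
\end{lemma}
\begin{proof}
The line $\Wedge^{n-\dim\mu}\mu^\perp$ is spanned by the contraction of a fixed generator of $\Wedge^nV$ with the generators of $\mu$. This identifies $C_n(\Gamma)$ with the reduced cochain complex of $\Gamma$, shifted by one, and proves the first claim.

Write $V=V'\oplus L^\perp$. Since $L^\perp$ annihilates $\CC[\Gamma]$, the Koszul complex for $V$ is the tensor product of the one for $V'$ with $\Wedge^\bullet L^\perp$. The first claim, applied to $V'$, gives the rest of (a). In (b), $\Sym V'$ is the polynomial ring on the $x_\rho$. Over this ring, Hochster's formula \cite{Hoc} states that $\Tor_{q-i}(\CC[\Gamma],\CC)_q\cong\bigoplus_{|W'|=q}\widetilde H^{i-1}(\Gamma|_{W'})$.
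\end{proof}

\begin{proof}[Proof of (2) in Theorem \ref{thm:toric}]
We go through the assertions of Theorem \ref{thm:main}, starting with (3). For $p=n$ it follows from \eqref{eq:test} and Lemma \ref{lem:hochster}(a). If $\sigma$ is simplicial, then Lemma \ref{lem:hochster}(b) gives
\[ T^{i,p}(\CC[\Delta_\tau])\cong\bigoplus_{\mu\subset\tau}\widetilde H^{i-1}(\Delta_\mu)\otimes\Wedge^{p-\dim\mu}\tau^\perp. \]
Only faces $\mu$ of dimension at most $p$ contribute, and the exterior power for $\mu=\tau$ is nonzero whenever $\dim\tau\le p\le n$. This proves (3).

For (1) and (2), let $K_\tau$ be the kernel of the surjection $\cL(\tau)\to\cL(\Delta_\tau)=\CC[\Delta_\tau]$. Adjoin to $\Delta_\tau$ the remaining faces of $\tau$ one at a time, in order of increasing dimension. By the sheaf axiom and Remark \ref{rmk:IH}(a), this gives a filtration of $K_\tau$ whose quotients are the modules $\cL(\mu,\partial\mu)$, for the faces $\mu\notin\Delta$ of $\tau$. We have an exact sequence
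\begin{equation}\label{eq:les}
T^{i,p}(K_\tau)\to T^{i,p}(\cL(\tau))\to T^{i,p}(\CC[\Delta_\tau])\to T^{i+1,p}(K_\tau)\to T^{i+1,p}(\cL(\tau)).
\end{equation}
By Remark \ref{rmk:IH}(c), \eqref{eq:costalk} and \eqref{eq:free},
\begin{align}
\dim T^{j,p}(\cL(\tau))&=g_j(\tau)\binom{n-\dim\tau}{p-j},\label{eq:Tstalk}\\
\dim T^{j,p}(\cL(\mu,\partial\mu))&=g_{\dim\mu-j}(\mu)\binom{n-\dim\mu}{p-j}.\label{eq:Tcostalk}
\end{align}

To prove (2), take $\tau=\sigma$ and $i=p$. Then \eqref{eq:les} reads
\[ T^{p,p}(K_\sigma)\to\CC^{g_p(\sigma)}\to A^p(\Delta)\to0. \]
If $2p\le c$, then every $\mu\notin\Delta$ satisfies $\dim\mu-p\ge\frac12\dim\mu$, so the first term vanishes by \eqref{eq:Tcostalk}. Both statements in (2) now follow from \eqref{eq:diag}.

It remains to prove (1), so let $0<i<c$ and $i<p$. Suppose first that $p>n+i-\min\{d_i,e_i-1\}$. Then $p-i>n-d_i$, so $T^{i,p}(\cL(\tau))=0$ for all $\tau$ by \eqref{eq:Tstalk}. Also $p-i-1>n-e_i$, so $T^{i+1,p}(K_\tau)=0$ for all $\tau$ by \eqref{eq:Tcostalk}. Hence $\cR^{i,p}=0$.

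Suppose now that $p\le n+i-\min\{d_i,e_i-1\}$. We claim that
\begin{equation}\label{eq:claim}
T^{i,p}(\cL(\mu,\partial\mu))=T^{i+1,p}(\cL(\mu,\partial\mu))=0\quad\text{if $\mu\notin\Delta$ and $\dim\mu<e_i$.}
\end{equation}
Indeed, $k:=\dim\mu-i-1$ is nonnegative because $\dim\mu\ge c>i$. We have $g_k(\mu)=0$ by the definition of $e_i$, hence $g_{k+1}(\mu)=0$ by \eqref{eq:kalai}. The claim follows from \eqref{eq:Tcostalk}.

If $e_i=\infty$, then \eqref{eq:claim} and \eqref{eq:les} give $T^{i,p}(\CC[\Delta_\tau])\cong T^{i,p}(\cL(\tau))$ for every $\tau$. Choose $\tau$ attaining the minimum $d_i$. Since $0\le p-i\le n-d_i$, this group is nonzero.

If $e_i<\infty$, choose $\tau$ attaining the minimum $e_i$. From $g_{e_i-i-1}(\tau)\ne0$ we get $e_i\le2i+1$. This has two consequences. First, $d_i\ge2i+1\ge e_i$, so our assumption says that $0\le p-i-1\le n-e_i$. Thus $T^{i+1,p}(\cL(\tau,\partial\tau))\ne0$. All other quotients in the filtration of $K_\tau$ are covered by \eqref{eq:claim}, so $T^{i+1,p}(K_\tau)\neq0$. Second, $g_{i+1}(\tau)=0$, so the last term of \eqref{eq:les} vanishes. Therefore $T^{i,p}(\CC[\Delta_\tau])\ne0$.
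\end{proof}

\begin{remark}
The proof gives $\dim A^p(\Delta)=g_p(\sigma)$ when $2p\le c$. For $p=2$ this is the description of $g_2$ by stresses of frameworks used by Kalai \cite{Kal}.
\end{remark}

\begin{remark}
Theorem \ref{thm:main}(1) also yields the best bound in terms of $n$ and $c$ alone. We always have $d_i,e_i\ge c$, and $e_i=\infty$ if $2i+1<c$. So for $0<i<c$,
\[ \cR^{i,p}=0\quad\text{if}\quad p>\begin{cases}n-c+i&\text{when }2i+1<c,\\ n-c+i+1&\text{when }2i+1\ge c.\end{cases} \]
Now let $X$ be the product of $\mathbb A^{n-c}$ with a singular affine cone over $(\mathbb P^1)^{c-1}$. Its minimal singular face has $g_k=\binom{c-1}{k}-\binom{c-1}{k-1}>0$ for $0\le k<c/2$. Hence $\cR^{i,p}\neq0$ for every $p>i$ not excluded by this bound.
\end{remark}

\section{Proof of Theorem \ref{thm:sharp} for $i<p$}\label{sec:offdiag}

If (b) in Theorem \ref{thm:sharp} fails, then Theorem \ref{thm:main} decides the vanishing of $\cR^{i,p}$ from the combinatorial type. So (a) implies (b), both for $i<p$ and for $i=p$. It remains to construct examples.

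\begin{proposition}
Statement (a) of Theorem \ref{thm:sharp} holds if $2\le c\le i<p<n$.
\end{proposition}
\begin{proof}
Let $J=J_1\sqcup J_2\sqcup J_3$, where the blocks have $2$, $p-1$ and $n-p+1$ elements. Each block has at least two elements. In Remark \ref{rmk:gale} take $\Lambda=\ZZ^2$, and let $\xi_j$ be $(1,0)$, $(0,1)$ and $(-1,-1)$ on the three blocks respectively. This gives an $n$-dimensional cone $\sigma$. Replacing one copy of $(-1,-1)$ by $(-1,-2)$ gives a second cone $\sigma'$. For both cones, the proper faces are the subsets of $J$ containing no block, and they are all smooth. The set $W:=J_1\cup J_2$ consists of $p+1$ rays. These span a space of dimension $p$ for $\sigma$, and are linearly independent for $\sigma'$.

Starting from the boundary of an $i$-simplex, perform $p-i$ stellar subdivisions of facets. The result is an $(i-1)$-sphere $\Gamma$ with $p+1$ vertices, two of which are not adjacent. Label the vertices by $W$ so that these two form $J_1$. Then $J_2$ is not a face of $\Gamma$ either: it is too large if $p>i+1$, and it is the subdivided facet if $p=i+1$. So $\Gamma$ is a fan of proper faces of both cones.

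Let $\Delta$ be the union of $\Gamma$ with all faces of dimension less than $c$. It omits the $c$-dimensional faces that meet $J_3$. By Lemma \ref{lem:lattice}, we can change both lattices so that $\Delta$ is the fan of smooth faces. The two varieties then have the same combinatorial type, and singular loci of codimension $c$. For every face $\tau$, the kernel of the surjection $C_p(\Delta_\tau)\to C_p(\Gamma_\tau)$ lies in degrees less than $c\le i$. Hence
\[ T^{i,p}(\CC[\Delta_\tau])\cong T^{i,p}(\CC[\Gamma_\tau]). \]
For $\tau=\sigma$, this group contains $\widetilde H^{i-1}(\Gamma)\ne0$ by Lemma \ref{lem:hochster}(a). For the faces of $\sigma'$, we apply Lemma \ref{lem:hochster}(b). Only subsets $W'$ with at most $p$ elements contribute, and a proper subcomplex of an $(i-1)$-sphere has no reduced cohomology in degree $i-1$. By \eqref{eq:test}, $\cR^{i,p}$ is nonzero for $\sigma$ and zero for $\sigma'$.
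\end{proof}

\section{Proof of Theorem \ref{thm:sharp} for $i=p$}\label{sec:diag}

Here $c$ can be as large as $2p-1$. In that case $\Delta$ must contain every face of dimension at most $2p-2$, so we cannot gain anything by discarding faces, and the cones themselves have to be chosen with more care.

\subsection{A family of cones}

Fix $p\ge2$ and put $k:=2p-3$. Let $(a,b)$ be either $(0,1)$, or $(2,b)$ with $b\ge3$ odd, and put
\[ (\alpha_0,\alpha_1,\alpha_2,\alpha_3):=(b,\ b-a,\ b+2a,\ b+a). \]
These are positive integers with $\gcd(\alpha_0,\alpha_2)=\gcd(\alpha_1,\alpha_3)=1$. Let $\Lambda$ be the lattice with basis $\beta,t,w_1,\dots,w_k$. Define $\ell:=pt-\sum_jw_j$, $w_j':=w_j-t$, and
\[ y_0:=\beta,\quad y_1:=\beta-a\ell-(b-a)t,\quad z_0:=b\ell-\beta,\quad z_2:=(b+2a)(\ell-2t)-\beta. \]
Then
\begin{equation}\label{eq:yz}
y_r+z_s=\alpha_{r+s}\big(\ell-(r+s)t\big)\qquad\text{for }r\in\{0,1\},\ s\in\{0,2\}.
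\end{equation}
We apply Remark \ref{rmk:gale} to the family of $2k+6$ vectors made up of the blocks
\[ (y_0,y_1),\quad(z_0,z_0,z_2,z_2),\quad(w_1,w_1'),\ \dots,\ (w_k,w_k'). \]
This gives a cone $\sigma_p(a,b)$ of dimension $2p+1$.

Give $y_r$, $z_s$, $w_j$ and $w_j'$ the \textit{heights} $r$, $s$, $0$ and $1$. A \textit{transversal} $\Theta=(y_r,z_s,w_1^*,\dots,w_k^*)$ is a choice of one member from each block, and $\hgt\Theta\in[0,2p]$ is the sum of their heights. A transversal together with $t$ generates $\Lambda$. By \eqref{eq:yz},
\begin{equation}\label{eq:transversal}
\alpha_{r+s}^{-1}(y_r+z_s)+\textstyle\sum_jw_j^*=(p-\hgt\Theta)\,t.
\end{equation}
Call a subfamily \textit{level} if it contains a transversal and all its transversals have height $p$. Call it \textit{mixed} if it contains one transversal of height less than $p$ and one of height greater than $p$.

\begin{lemma}\label{lem:faces}
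The proper faces of $\sigma_p(a,b)$ are the complements of the level and the mixed subfamilies. In particular, $\sigma_p(a,b)$ is strongly convex with $2k+6$ rays, and its face poset does not depend on $(a,b)$. All faces of dimension at most $2p-2$ are smooth and have mixed complement.
\end{lemma}
\begin{proof}
If $G$ is level or mixed, a suitable positive combination of the identities \eqref{eq:transversal}, over all $\Theta\subset G$, is a nonnegative relation with support $G$.

Conversely, let $\sum m_\xi\xi=0$ be a nonnegative relation with support $G\neq\emptyset$. The coefficient of $\beta$ shows that the first two blocks have the same total weight $m$. The coefficients of the $w_j$ show that $m>0$. So these two blocks contribute $\sum_{y,z}(m_ym_z/m)(y+z)$, where $y$ and $z$ run over their members. Put $\lambda_{y,z}:=\alpha_{\hgt y+\hgt z}\,m_ym_z/m$, and scale the relation so that $\sum\lambda_{y,z}=1$. The coefficient of $w_j$ now gives $m_{w_j}+m_{w_j'}=1$. Hence our relation is the combination of the left sides of \eqref{eq:transversal} with weights $\lambda_\Theta:=\lambda_{y,z}\prod_jm_{w_j^*}$. These weights are positive exactly for $\Theta\subset G$, and $\sum\lambda_\Theta(p-\hgt\Theta)=0$. Thus $G$ is level or mixed. The complement of a set with at most one element is mixed, so the first two assertions follow from Remark \ref{rmk:gale}(a).

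We now use Remark \ref{rmk:gale}(b). A level subfamily has at most $k+3$ members, and generates a subgroup of corank at most $1$. The corresponding face therefore has dimension at least $k+2=2p-1$. A mixed subfamily spans $\Lambda\otimes\mathbb Q$ by \eqref{eq:transversal}, so the corresponding face is simplicial. Thus a face of dimension at most $2p-2=k+1$ has a mixed complement $G$ with at least $k+5$ members. To see that it is smooth, it suffices to show that $t\in\langle G\rangle$.

This is clear if $G$ contains a block $(w_j,w_j')$. Otherwise $G$ contains exactly one member $w_j^*$ of each such block, and at least five members of the first two blocks, among them a $z_0$ and a $z_2$. We have $\sum_jw_j^*=qt-\ell$ for an integer $q$, and the transversals in $G$ have heights $r+s+p-q$. Since $G$ is mixed, either $q=1$ and $y_0\in G$, or $q=2$ and $y_1\in G$. By \eqref{eq:yz}, $\langle G\rangle$ contains $\alpha_0t$ and $\alpha_2t$ in the first case, and $\alpha_1t$ and $\alpha_3t$ in the second. In both cases it contains $t$.
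\end{proof}

\subsection{Computing $A^p$}

Let $B_p=B_p(a,b)$ be the group $A^p$ of the fan of faces of $\sigma_p(a,b)$ of dimension at most $p$. By Lemma \ref{lem:faces}, a set of at most $p$ rays fails to be a face exactly when it contains a block, or the transversals in its complement all have height at least $p$, or they all have height at most $p$. Put
\[ (\phi_0,\dots,\phi_3):=(1,\ y_0,\ z_0^2,\ y_0z_0^2),\qquad(\psi_0,\dots,\psi_3):=(y_1z_2^2,\ z_2^2,\ y_1,\ 1), \]
and write $w_Q:=\prod_{j\in Q}w_j$ and $w'_Q:=\prod_{j\in Q}w'_j$ for $Q\subset\{1,\dots,k\}$. By Remark \ref{rmk:gale}(c), $B_p$ is the part of degree $p$ of $R_p/I_p$, where $R_p:=\CC[\beta,t,w_1,\dots,w_k]$ and $I_p$ is generated by
\begin{equation}\label{eq:ideal}
y_0y_1,\quad z_0^2z_2^2,\quad w_jw_j',\quad\phi_hw_Q\ \ (|Q|=p-h),\quad\psi_hw'_Q\ \ (|Q|=p-3+h),
\end{equation}
with $1\le j\le k$ and $0\le h\le3$. Let $\overline B_p$ be the quotient of $B_p$ by the multiples of $z_0z_2$.

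\begin{lemma}\label{lem:symmetric}
Let $p\ge3$ and $a=2$. For all but finitely many $b$, the ideal $I_p$ contains every form of degree $p$ in $\CC[\beta,t,\ell]$.
\end{lemma}
\begin{proof}
Modulo the $w_jw_j'$, induction on $m$ gives
\[ m!\sum_{|Q|=m}w_Q\equiv\prod_{r=0}^{m-1}\Big(\sum_jw_j-rt\Big),\qquad m!\sum_{|Q|=m}w'_Q\equiv\prod_{r=0}^{m-1}\Big(\sum_jw'_j+rt\Big). \]
Here $\sum w_j=pt-\ell$ and $\sum w_j'=(3-p)t-\ell$. Summing the generators \eqref{eq:ideal} over $Q$, we see that $I_p$ contains the eight forms
\[ \Phi_h:=\phi_h\prod_{s=h+1}^{p}(\ell-st),\qquad\Psi_h:=\psi_h\prod_{s=3-p}^{h-1}(\ell-st)\qquad(0\le h\le3). \]
We will show that they span the part of degree $p$ of $\CC[\beta,t,\ell]/(y_0y_1,z_0^2z_2^2)$. After we substitute $b\beta$ for $\beta$ and divide each $y_r$ and $z_s$ by $b$, all these forms depend polynomially on $a/b$. Spanning is a Zariski open condition on $a/b$, so it is enough to check it for $(a,b)=(0,1)$. In that case
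\[ y_0=\beta,\quad y_1=\beta-t,\quad z_0=\ell-\beta,\quad z_2=\ell-2t-\beta. \]
The quotient ring is a complete intersection of type $(2,4)$, so it has dimension $7$ in degree $3$, and dimension $8$ in each higher degree.

Set $t=1$, and let $P_0,\dots,P_3$ be the points $(\ell,\beta)=(0,0),(1,1),(2,0),(3,1)$. The eight functionals $F\mapsto F(P_j)$ and $F\mapsto\partial_\ell F(P_j)$ vanish on the ideal $(y_0y_1,z_0^2z_2^2)$. Both $\Phi_h$ and $\Psi_h$ vanish at $P_j$ exactly when $j\ne h$, and we rescale them to take the value $1$ at $P_h$. In the quotient ring, our eight forms then span a space of dimension at least $4+\operatorname{rank}H$, where
\[ H_{hj}:=\partial_\ell(\Psi_h-\Phi_h)(P_j)\qquad(0\le h,j\le3). \]
Note that $\partial_\ell\Phi_h(P_j)=0$ for $j<h$, and $\partial_\ell\Psi_h(P_j)=0$ for $j>h$. For $p=3$, differentiation gives
\[ H=\frac16\begin{pmatrix}5&2&-1&2\\6&9&0&-3\\-3&0&9&6\\2&-1&2&5\end{pmatrix}. \]
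In each row, the diagonal entry equals the sum of the absolute values of the other entries. The upper left $3\times3$ block is strictly diagonally dominant, so $\operatorname{rank}H\ge3$, as needed.

For $p\ge4$, put $U(\ell):=\prod_{s=4}^p(s-\ell)$ and $D(\ell):=\prod_{s=1}^{p-3}(\ell+s)$. The rescaled $\Phi_h$ and $\Psi_h$ are those for $p=3$ multiplied by $U(\ell)/U(h)$ and $D(\ell)/D(h)$ respectively. On $[0,3]$ we have $U,D>0$ and $U'<0<D'$. So, compared with $p=3$, each diagonal entry of $H$ increases by $D'(h)/D(h)-U'(h)/U(h)>0$, and every other entry is multiplied by a number in $(0,1)$. Thus $H$ is strictly diagonally dominant, and has rank $4$.
\end{proof}

\begin{proposition}\label{prop:B}
Let $p\ge2$. Then $\overline B_p(0,1)\ne0$, while $B_p(2,b)=0$ for all but finitely many $b$.
\end{proposition}
\begin{proof}
We use induction on $p$. For $p=2$, the quadrics in \eqref{eq:ideal} are $z_0^2$, $z_2^2$ and the four generators of $(y_0,w_1')\cdot(y_1,w_1)$. These four span the conics through the two distinct points $\{y_0=w_1'=0\}$ and $\{y_1=w_1=0\}$ of $\mathbb P^2$. With $t=1$, the pair $(z_0,z_2)$ takes the values $(\alpha_0,-\alpha_2)$ and $(\alpha_1,-\alpha_3)$ at these points. Evaluation therefore gives
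\[ B_2\cong\CC^2/\big\langle(\alpha_0^2,\alpha_1^2),\,(\alpha_2^2,\alpha_3^2)\big\rangle. \]
The $\alpha_h$ are positive and $\alpha_0\alpha_3-\alpha_1\alpha_2=2a^2$, so $B_2(2,b)=0$. On the other hand $B_2(0,1)=\CC^2/\langle(1,1)\rangle$, and $z_0z_2$ evaluates to $(-1,-1)$. Hence $\overline B_2(0,1)\ne0$.

Let $p\ge3$, and write $R_p=R_{p-1}[w_{k-1},w_k]$. The forms $\ell,y_r,z_s$ of $R_p$ agree with those of $R_{p-1}$ modulo $\eta:=w_{k-1}+w_k-t$.

For the non-vanishing, let $F^+,F^-\in R_{p-1}$ be obtained from $F\in R_p$ by setting $(w_{k-1},w_k)$ equal to $(t,0)$ and $(0,t)$ respectively. Both substitutions kill $\eta$. Define $\delta:R_p\to R_{p-1}$ by $\delta F:=(F^+-F^-)/t$. For each generator $G$ in \eqref{eq:ideal}, one of two things happens. If $G$ involves a set $Q$ containing exactly one of $k-1$ and $k$, then $G^+,G^-\in tI_{p-1}$. In all other cases $G^+=G^-\in I_{p-1}$. Hence $\delta(I_p)\subset I_{p-1}$. Likewise $\delta$ takes multiples of $z_0z_2$ to multiples of $z_0z_2$. Put $\epsilon:=w_{k-1}-w_k$. Since $\delta(\epsilon F)=2F$ for $F\in R_{p-1}$, we get a surjection $\overline B_p\to\overline B_{p-1}$. Thus $\overline B_p(0,1)\neq0$.

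For the vanishing, note that $\epsilon\eta=w_{k-1}w'_{k-1}-w_kw_k'$ lies in $I_p$, and that $\epsilon=w_{k-1}-w_k=w'_{k-1}-w_k'$. It follows from \eqref{eq:ideal} that $\epsilon I_{p-1}\subset I_p$. The symmetric group $\mathfrak S_k$ acts on $R_p/I_p$ by permuting the $w_j$. Modulo $I_p$, a form of degree $p$ can be written as
\[ F=F_0+F_1w_{k-1}+F_2w_k+F_3w_{k-1}w_k\qquad\text{with forms }F_0,\dots,F_3\in R_{p-1}. \]
It differs from its image under the transposition of $k-1$ and $k$ by $\epsilon(F_1-F_2)$. If $B_{p-1}=0$, this difference lies in $I_p$. The transposition then acts trivially on $B_p$, and hence so does $\mathfrak S_k$, which is generated by its conjugates. By averaging, $B_p$ is spanned by forms symmetric in the $w_j$. Since $\sum_jw_j^m\equiv t^{m-1}(pt-\ell)$ for $m\ge1$, it is spanned by forms in $\CC[\beta,t,\ell]$. Lemma \ref{lem:symmetric} completes the induction.
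\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:sharp}]
Let $i=p$ and $2\le c<2p<n$. Multiplying $X$ by $\mathbb A^1$ adjoins to $\CC[\Delta]$ a variable that comes from $V$, so it changes neither $c$ nor $A^p(\Delta)$. We may therefore assume that $n=2p+1$.

Choose an odd $b\ge3$ with $B_p(2,b)=0$, and identify the face posets of $\sigma_p(0,1)$ and $\sigma_p(2,b)$. By Lemma \ref{lem:faces}, one copy of $z_0$ and one copy of $z_2$ give a two-dimensional face $\gamma$. Let $\Delta$ consist of all faces of dimension less than $c$, together with all faces of dimension at most $p$ that do not contain $\gamma$. These faces have dimension at most $2p-2$, so they are smooth. By Lemma \ref{lem:lattice}, we can change both lattices so that $\Delta$ is the fan of smooth faces. The two varieties then have the same combinatorial type. Their singular loci have codimension $c$, since a $c$-dimensional face containing $\gamma$ is not in $\Delta$.

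For both cones we have surjections $B_p\to A^p(\Delta)\to\overline B_p$. By Proposition \ref{prop:B} and \eqref{eq:diag}, $\cR^{p,p}$ is nonzero for $\sigma_p(0,1)$ and zero for $\sigma_p(2,b)$.
\end{proof}

\end{document}
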